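\documentclass[aps,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\begin{document}

\title{Exact first-order transition of the completely packed O($n$) loop
model with cubic vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the completely packed O($n$) loop model with cubic vertices on the
square lattice, along the line $c=\sqrt{n-1}-1$ where it maps on a solvable
coloring model. Wang, Guo and Bl\"ote identified this line as a first-order
transition, on the basis of transfer-matrix data for large $n$ and a
mean-field argument. We prove that the transition is of first order for
every real $n>2$. The line carries exactly three pure phases: two with
checkerboard order, and one in which the cubic vertices percolate. We obtain
product formulas for the order parameters of these phases and for the latent
heat, i.e., the difference between their densities of cubic vertices. The
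proof uses a representation by heights, which acquires a reversal symmetry
on this line. The reversal exchanges a checkerboard phase with the cubic
phase, and leads to difference equations that can be solved in closed form.
The latent heat vanishes with an essential singularity at $n=2$.
\end{abstract}
\maketitle

\section{Introduction}
\label{intro}

The completely packed O($n$) loop model on the square lattice is equivalent
with the $n^2$-state Potts model at its transition \cite{BKW}. For $n>2$
that transition is discontinuous \cite{Bax,DGHMT}, and the loops order in
one of two checkerboard patterns \cite{BWG}. This order competes with cubic
vertices, which tie the loops together into larger components.

We consider the model in which each vertex either connects its four edges in
two noncrossing pairs (two $z$-type states, of weight 1), or connects all
four of them (a cubic vertex, of weight $c$). Its partition sum is
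\begin{equation}
Z=\sum c^{N_c}\,n^{N_n}\,,
\label{Z}
\end{equation}
where $N_c$ counts the cubic vertices and $N_n$ the connected components.
For integer $n$ this is a coloring model of Schultz and Perk \cite{S,PS},
also known as a nonintersecting string model \cite{PW}. It is solvable on
the line
\begin{equation}
c=\sqrt{n-1}-1\,,
\label{br2}
\end{equation}
which is called branch 2 by Wang, Guo and Bl\"ote \cite{WGB}. The same
weights were obtained from the Fuss--Catalan algebra by Di Francesco
\cite{DF}.

The free energy along branch 2 is known \cite{S}, and inversion relations
have also been applied to the spectra of such models \cite{Kl}. The free
energy along a line does not, however, tell what happens when the line is
crossed. That question was taken up in Ref.~\onlinecite{WGB}, where numerical
data for $n$ of about 10 and larger, and a mean-field argument, indicated a
first-order transition from checkerboard order to a phase dominated by cubic
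vertices. The data near $n=2$ were inconclusive, but the transition was
expected to remain of first order for all $n>2$. The model also belongs to a
family of coupled Potts models studied rigorously by Lis \cite{Lis}, whose
localization results do not reach branch 2. We are not aware of an earlier
proof of the transition, or of a calculation of its discontinuities.

To state the results we color the faces of the lattice black and white, as
on a checkerboard. A $z$-type vertex joins two opposite faces, and faces so
joined form black or white {\em clusters}. A {\em pure phase} is an extremal
Gibbs state that is invariant under the color-preserving translations.
Throughout we write
\begin{equation}
\mu=n-1\,,\qquad s=\sqrt{\mu}\,,\qquad q=1/\mu\,,\qquad
\vartheta(r)=\prod_{k=1}^{\infty}\frac{1-r^k}{1+r^k}\,.
\end{equation}

\medskip\noindent{\bf Theorem.} {\em Let $n>2$ be real, and let $c$ be given
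by Eq.~(\ref{br2}).}
\begin{description}
\item[{\em (i)}] {\em There are exactly three pure phases. In $\nu_+$ there
is an infinite black cluster, in $\nu_-$ an infinite white cluster, and in
both all components are finite. In $\nu_0$ there is a unique infinite
component and all clusters are finite. The phase $\nu_0$ has the full
symmetry of the lattice.}
\item[{\em (ii)}] {\em Let $P$ be the probability in $\nu_0$ that an edge
belongs to the infinite component. Let $m$ be the probability in $\nu_+$
that the component of an edge is directly surrounded by a black cluster,
minus the corresponding probability for white. Then}
\begin{equation}
P=\vartheta(q)\,,\qquad m=\frac{n}{n-2}\,\vartheta(q)\,.
\label{order}
\end{equation}
\item[{\em (iii)}] {\em The densities of cubic vertices, $\rho_0$ in $\nu_0$
and $\rho_+$ in $\nu_\pm$, differ by}
\begin{equation}
\Delta\rho=\rho_0-\rho_+=(1-q^{1/2})\,\vartheta(q^{1/2})\,\vartheta(q)^2>0\,.
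\label{latent}
\end{equation}
\item[{\em (iv)}] {\em Every translation-invariant Gibbs state has a density
of cubic vertices at most $\rho_+$ if its cubic weight is below the branch-2
value, and at least $\rho_0$ if it is above. The derivative of the free
energy with respect to $\ln c$ jumps by at least $\Delta\rho$ on branch 2.}
\end{description}

Several ideas are taken from work on the case $c=0$. Trading a loop weight
for local turning weights is due to Baxter, Kelland and Wu \cite{BKW}. Ray
and Spinka \cite{RS}, building on Glazman and Peled \cite{GP}, used the
drift of a height function to exclude a continuous Potts transition.
D'Alimonte \cite{DA} recently combined two reflections of the height
distribution to prove Baxter's formulas for that transition. For $c=0$ the
reflections come from the six-vertex model. The new ingredients here are a
reversal symmetry of the model with cubic vertices, which relates phases of
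different kinds, and the equations for the latent heat.

In Sec.~\ref{theory} we introduce the heights and derive the reversal
symmetry. The pure phases are determined in Sec.~\ref{phases}, and their
order parameters in Sec.~\ref{orderpar}. Section~\ref{heat} treats the
latent heat, with the solution of a difference equation deferred to
Appendix~\ref{solution}. We end with a discussion in Sec.~\ref{discus}.

\section{Mappings and existing theory}
\label{theory}

\subsection{Clusters and components}
We put $\sigma_v=+$ if the vertex $v$ joins its black faces, $\sigma_v=-$ if
it joins its white faces, and $\sigma_v=0$ if it is cubic. The black
clusters are those of the bond percolation $\{\sigma_v=+\}$ on the square
lattice of black faces, and similarly for white. Every boundary curve of a
component is lined by a single cluster. A finite component thus has one
{\em outer cluster}, and one cluster lining each of its holes.

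Let $I_v^+=1$ if the black faces at $v$ are connected by a black path that
avoids $v$, and $I_v^+=0$ otherwise. Define $I_v^-$ likewise for white. By
planarity they are not both 1. Changing $\sigma_v$ from 0 to $\pm$ increases
the number of finite components by $I_v^\pm$. Indeed, a circuit closed at
$v$ cuts off a finite component. Conversely, if a finite component is cut
off, the faces along its boundary form such a circuit. Given the rest of the
configuration, the three states of $v$ therefore have weights
\begin{equation}
w_+:w_0:w_-=n^{I_v^+}:c:n^{I_v^-}\,.
\label{local}
\end{equation}

\subsection{Gibbs states}
\label{gibbs}
A Gibbs state is a probability measure on the infinite lattice whose
conditional probabilities in each finite region $\Lambda$ are given by
Eq.~(\ref{Z}), with $N_n$ counting the finite components that meet
$\Lambda$. It suffices to require Eq.~(\ref{local}) \cite{Geo}. We use the
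following known results.
\begin{description}
\item[(a)] An extremal Gibbs state is a limit of finite-volume measures with
fixed boundary conditions. If it is translation invariant, it is ergodic
\cite{Geo}.
\item[(b)] If the single-site conditional distributions increase with the
surrounding configuration, then the finite-volume measures increase with the
boundary condition, and increasing events are positively correlated (the FKG
inequality) \cite{GHM}.
\item[(c)] A translation-invariant bond percolation on the square lattice,
with conditional bond probabilities bounded away from 0 and 1, has at most
one infinite cluster \cite{BK}.
\item[(d)] A translation-invariant bond percolation on the square lattice
that satisfies the FKG inequality cannot almost surely have both a unique
infinite cluster and a unique infinite dual cluster
(Ref.~\onlinecite{Shef}; Theorem 1.5 of Ref.~\onlinecite{DRT}).
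\end{description}

Since $I_v^+$ increases and $I_v^-$ decreases with $\sigma$, (b) applies.
The measures with $\sigma=+$ outside $\Lambda$ therefore decrease, as
$\Lambda$ grows, to a limit $\nu_+$, which is invariant under all
color-preserving lattice symmetries. By (c), the functions $I_v^\pm$ are
almost surely continuous under $\nu_+$, so Eq.~(\ref{local}) holds in the
limit. Thus $\nu_+$ is a Gibbs state. It dominates all others, and is
therefore a pure phase. Exchanging the colors gives the minimal state
$\nu_-$.

Inside a black circuit the conditional distribution is that with $+$
boundary conditions, which dominates $\nu_+$. Conditioning on the outermost
such circuit in a large box shows that {\em a Gibbs state in which black
circuits surround every finite set is equal to $\nu_+$}.

By (a)--(d), each pure phase has one of the following types.
\begin{description}
\item[B] There is an infinite black cluster, and it contains circuits around
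every finite set. All other clusters, and all components, are finite. Such a
phase equals $\nu_+$.
\item[W] The same holds with white instead of black. Such a phase equals
$\nu_-$.
\item[C] All clusters are finite and there is an infinite component. Its
boundary curves are lined by finite clusters, so its complement consists of
finite holes. It is thus the only infinite component.
\item[N] All clusters and components are finite.
\end{description}

\subsection{Relation with a height model}
\label{heights}
Give each component a sign $\eta=\pm1$, and define integer heights $h$ on
the faces, up to a constant, by requiring that
$h({\rm white})-h({\rm black})=\eta$ across each of its edges. The height is
constant on each cluster. The {\em level} of an edge is the average of the
two adjacent heights, and is constant on each component.

A finite component is called {\em up} if its outer cluster lies on its lower
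side, and {\em down} otherwise. We divide the weight $n=\mu+1$ into $\mu$
for up and 1 for down. This defines a signed model with weights
\begin{equation}
c^{N_c}\,\mu^{N_{\rm up}}\,.
\label{signed}
\end{equation}

The {\em lift} of a Gibbs state of Eq.~(\ref{Z}) is obtained by making each
finite component up with probability $\mu/n$, independently, and giving
infinite components the sign $-1$. Lifting is a bijection onto the Gibbs
states of Eq.~(\ref{signed}) in which all infinite components have sign
$-1$.

To verify this, fix $\Lambda$, and condition on $\sigma$ outside $\Lambda$
and on the signs of the components that do not meet $\Lambda$. The remaining
variables are $\sigma$ in $\Lambda$ and the signs of the finite components
that meet $\Lambda$. They lie in a finite region determined by $\sigma$
outside $\Lambda$. Consider the statement that, for every $\Lambda$, their
conditional distribution is proportional to Eq.~(\ref{signed}). It implies
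the Gibbs property of the signed model, by further conditioning. It also
follows from that property, applied in a box containing the region. On the
other hand, summation over the signs gives a factor $n$ per component. The
statement is therefore also equivalent to the Gibbs property of $\sigma$
together with the stated distribution of the signs.

Next we replace every cubic vertex by the $z$-type vertex that joins its two
higher faces. The result is a configuration of nonintersecting loops with
heights. We call one of its vertices a {\em ridge} if the joined faces are
higher than both other faces, a {\em valley} if they are lower than both,
and a {\em slope} otherwise. Every cubic vertex becomes a ridge, and any set
of ridges may have come from cubic vertices.

The loops made from a component are those of its boundary curves that are
lined by clusters on its lower side. Call a finite loop up if its inner side
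is the higher one, and down otherwise. The boundary of a hole then gives a
down loop or no loop. The outer boundary gives an up loop if the component
is up, and no loop otherwise. Hence up loops and up components are in
one-to-one correspondence. Summing over the two origins of each ridge gives
the weights
\begin{equation}
(1+c)^{N_{\rm r}}\,\mu^{N_{\rm up}}\,,
\label{loops}
\end{equation}
where $N_{\rm r}$ is the number of ridges. Conversely, the signed model is
recovered by making each ridge cubic, independently, with probability
$c/(1+c)$. This gives a bijection between the Gibbs states of
Eqs.~(\ref{signed}) and (\ref{loops}).

Both bijections respect translations and convex combinations, so they
preserve invariance and extremality. For a phase of any of the four types,
all resulting loops are finite. We restrict Eq.~(\ref{loops}) to
configurations with this property, which is unaffected by changes in a
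finite region.

\subsection{Reversal symmetry of branch 2}
\label{reversal}
Orient each loop with its higher side on the left. An up loop has four more
left turns than right turns, and a down loop four fewer. A valley contains
two left turns, a ridge two right turns, and a slope one of each. Summing
over the loops that meet a finite region, with the configuration outside it
fixed, we find
\begin{equation}
2(N_{\rm up}-N_{\rm down})=N_{\rm v}-N_{\rm r}+{\rm const}\,,
\end{equation}
where $N_{\rm v}$ counts the valleys. Since $\mu=s^2$, it follows that
\begin{equation}
s^{N_{\rm r}}\mu^{N_{\rm up}}={\rm const}\times
s^{N_{\rm v}}\mu^{N_{\rm down}}\,.
\label{sym}
\end{equation}
The reversal $h\to-h$, at fixed loops, exchanges ridges with valleys and up
with down. It thus preserves the weights (\ref{loops}) if $1+c=s$. This is
the condition (\ref{br2}), which we assume from now on.

Starting from a pure phase $\nu$, we can lift it, pass to loops, reverse the
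heights, and return to the signed model. This produces a configuration
$\hat\sigma$ with heights $-h$, on the same probability space as $\sigma$.
Its distribution is an extremal, invariant Gibbs state of
Eq.~(\ref{signed}). Provided that all infinite components of $\hat\sigma$
have sign $-1$, it is the lift of a pure phase $\hat\nu$. We call $\hat\nu$
the {\em dual} of $\nu$. The dual of $\hat\nu$ is then $\nu$.

\section{Phases on branch 2}
\label{phases}
The clusters of faces in the loop configuration will be called {\em loop
clusters}. They have constant height, and are the same for $\sigma$ and
$\hat\sigma$. We use three elementary observations.
\begin{description}
\item[(1)] A loop cluster can cross a component only at a cubic vertex,
where it joins the higher faces. A black loop cluster thus crosses only
components of sign $-1$, and a white one only those of sign $+1$.
\item[(2)] The faces along the higher side of a component all belong to one
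loop cluster.
\item[(3)] If two edges share a vertex and neither belongs to a component
$K$, they lie in the same region of the complement of $K$.
\end{description}

We also need the conditional distribution of the heights. Follow a nested
sequence of clusters inward, each lining a hole of a finite component whose
outer cluster is the preceding one. If two consecutive clusters have the
same color, they have the same height. If not, the height changes by $+1$
with probability $\mu/n$ and by $-1$ with probability $1/n$. Given $\sigma$,
these steps are independent. Since $\mu>1$, {\em the sum of an odd number of
steps is positive with probability larger than $1/2$}.

\subsection{Exclusion of type N}
Suppose that $\nu$ has type N. A given face $f_0$ lies in a cluster $F_0$,
which is surrounded by an infinite sequence $K_1,F_1,K_2,F_2,\ldots$. Here
$F_i$ is the outer cluster of the component $K_i$. Almost surely both signs
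occur infinitely often among the $K_i$. By (1) there is no infinite loop
cluster. By (2), $\hat\sigma$ then has no infinite cluster or component.
Thus the dual exists and also has type N.

A {\em level circuit} is a circuit of edges around $f_0$ with a constant
level. Each $K_i$ contains one. Conversely, every level circuit $\gamma$ has
level $h(F_i)\pm\frac12$, where $i$ is the smallest index such that $\gamma$
lies in the hole of $K_{i+1}$ lined by $F_i$. To see this, note that this
hole consists of $F_i$ and of components with outer cluster $F_i$, together
with their interiors. If $\gamma$ passes from one of these to another, it
borders $F_i$. Otherwise it stays within one of them, which must be $K_i$.
By (3) and the minimality of $i$, it then contains an edge of $K_i$.

Let ${\cal L}$ be the set of limit points of the levels of level circuits
that recede to infinity. If the color of $F_i$ changes infinitely often,
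then $h(F_i)\to-\infty$ by the law of large numbers, and
${\cal L}=\{-\infty\}$. Otherwise $h(F_i)$ is eventually equal to some
$h_\infty$. Since both signs occur infinitely often, we then have
${\cal L}=\{h_\infty-\frac12,h_\infty+\frac12\}$.

The set ${\cal L}$ depends only on the heights. The corresponding set for
$\hat\sigma$ is therefore $-{\cal L}$, and it must also have one of these
two forms. Hence the second alternative holds for both configurations, with
limiting heights $h_\infty$ and $-h_\infty$. The limiting color is the same
for both, and is nonrandom by ergodicity. For a face $f$ of the other color,
$h(f)-h_\infty$ is a sum of an odd number of steps of $\sigma$, and its
negative is such a sum for $\hat\sigma$. Both would be positive with
probability larger than $1/2$, which is impossible.

\subsection{Duality between types B and C}
Let $\nu$ have type B or C. There is an infinite black loop cluster with
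circuits around every finite set. For type B this holds by definition, and
for type C it follows from (2), because the infinite component has sign $-1$
and finite holes. We put $h=0$ on this loop cluster.

An infinite component of $\hat\sigma$ has to cross these circuits. By (1) it
has sign $-1$ and level $-\frac12$, so the dual $\hat\nu$ exists. It is not
of type W, because white circuits would cut the infinite black loop cluster.
It is thus of type B or C.

The phases $\nu$ and $\hat\nu$ cannot both have type B. In that case, for a
white face $f$, both $h(f)$ and $-h(f)$ would be sums of an odd number of
steps, which was excluded above.

Neither can they both have type C. The edges of the infinite component $K$
of $\sigma$ have level $+\frac12$ with respect to $-h$. They therefore do
not belong to the infinite component of $\hat\sigma$, which has level
$-\frac12$. By (3), $K$ would lie in one of its holes, and these are finite.

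Duality thus exchanges types B and C.

\subsection{The three pure phases}
Consider $\nu_+$. If it had type W it would equal $\nu_-$, which by color
exchange would have type B. If it had type C, its dual would have type B and
would thus equal $\nu_+$. Both are contradictions. So $\nu_+$ has type B,
$\nu_-$ has type W, and the dual $\nu_0$ of $\nu_+$ has type C.

Any pure phase of type C has $\nu_+$ as its dual, and therefore equals
$\nu_0$. This applies in particular to the image of $\nu_0$ under any
lattice symmetry. Part {\em (i)} of the theorem follows.

\section{Results for the order parameters}
\label{orderpar}

\subsection{Distribution of the height}
Let $k$ be the lower of the two heights next to an edge, and define
$E(y)=\langle y^k\rangle$ in the lift of $\nu_+$. By duality, the
corresponding function for $\nu_0$ is $E_0(y)=y^{-1}E(1/y)$. A single step
has the generating function
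\begin{equation}
\lambda(y)=\frac{\mu y+y^{-1}}{n}=\lambda(q/y)\,.
\end{equation}
We call a function {\em symmetric} if it is invariant under $y\to q/y$. For
the moment we take $y>0$ and allow infinite values.

Let $\ell(f)$ be the number of color changes in the nested sequence that
leads to a face $f$. In $\nu_+$ this sequence starts at the infinite
cluster. Summing over the two faces next to the edge gives
$(1+y)E(y)=\sum_f\langle\lambda^{\ell(f)}\rangle$, which is symmetric. In
particular $E$ does not depend on the choice of the edge.

In $\nu_0$ the sequence starts at the cluster lining a hole of the infinite
component. This cluster has height 0 if it is black and $-1$ if it is white.
The two colors enter equally, by the lattice symmetry of $\nu_0$. Hence
$(1+y)E_0(y)$ equals $1+1/y$ times a symmetric function, which means that
$E(1/y)$ is symmetric. We thus have
\begin{equation}
(1+y)E(y)=(1+q/y)E(q/y)\,,\qquad E(y)=E\big(1/(qy)\big)\,.
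\label{refl}
\end{equation}
Combining the two reflections gives
\begin{equation}
(q+y)\,E(y/q^2)=y(1+y)\,E(y)\,.
\label{shift}
\end{equation}
Since $E(1)=1$, the function is finite at all even powers of $q$. Its
Laurent coefficients are nonnegative, so it is analytic for all complex
$y\neq0$, and Eqs.~(\ref{refl}) and (\ref{shift}) hold there.

Setting $y=-q$ in Eq.~(\ref{shift}) gives $E(-q)=0$. The same equations then
give zeros at $y=-q^{-2j}$ and $y=-q^{2j-1}$ for all $j\ge1$. The product
below has just these zeros, all simple, and satisfies Eq.~(\ref{shift}). The
quotient of $E$ and this product is analytic and invariant under $y\to q^2y$.
It is thus bounded, and therefore constant. We obtain
\begin{equation}
E(y)=\prod_{j=1}^{\infty}
\frac{(1+q^{2j}y)(1+q^{2j-1}/y)}{(1+q^{2j})(1+q^{2j-1})}\,.
\label{E}
\end{equation}

\subsection{Checkerboard order and percolation}
Black faces have even heights, so the sign of an edge is $\eta=(-1)^k$. Its
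average is $E(-1)=\vartheta(q)$ in $\nu_+$, and $-\vartheta(q)$ in $\nu_0$.

Given $\sigma$, the average sign of a finite component is $(n-2)/n$ if its
outer cluster is black, and $-(n-2)/n$ if it is white. In $\nu_+$ this gives
$m(n-2)/n=\vartheta(q)$. In $\nu_0$ the contributions of the finite
components cancel by symmetry, and the infinite component contributes $-P$.
This proves part {\em (ii)}.

\section{Evaluation of the latent heat}
\label{heat}

\subsection{Relations at a single vertex}
\label{vertex}
Fix a vertex $v$. In $\nu_+$, let $R(y)$ be the average of $y^k$ restricted
to the event that $v$ is a ridge with heights $k$ and $k+1$. Define $V(y)$
similarly for valleys. The coefficients of $R$ and $V$ are bounded by those
of $E$, so both are analytic for $y\ne0$. For $\nu_0$, duality gives
\begin{equation}
R_0(y)=y^{-1}V(1/y)\,,\qquad V_0(y)=y^{-1}R(1/y)\,.
\label{dualRV}
\end{equation}
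A ridge is cubic with probability $c/(1+c)=1-q^{1/2}$, so that
\begin{equation}
\Delta\rho=(1-q^{1/2})\,[R_0(1)-R(1)]\,.
\label{drho}
\end{equation}
We compute $E$ as the average over the four edges at $v$. Then $E-R-V$ is
due to slopes, and a slope whose joined faces have height $j$ contributes
$y^j(1+1/y)/2$. We abbreviate
\begin{equation}
p(y)=\mu+1/y\,,\qquad w(y)=(1+y)\,p(y)=\mu y+1/y+n\,,
\end{equation}
and note that $w$ is symmetric.

Condition on $\sigma$ away from $v$, and let $K$ be the component through
$v$ when $v$ is cubic. First suppose that $K$ is finite. The components
surrounding $K$, and the color of its outer cluster, do not depend on
$\sigma_v$. We measure heights relative to the outer cluster, and sum the
weights (\ref{signed}) over $\sigma_v$ and the signs at $v$. The cubic state
always contributes $cp$ to $R$. For the $z$-type states there are three
cases.

{\em Case 1: $I_v^+=I_v^-=0$.} The component is never split. For either
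sign, one $z$-type state is a ridge and the other a valley. They contribute
$p$ to $R$ and $p$ to $V$.

{\em Case 2: joining the faces that have the color of the outer cluster
splits $K$.} These faces have height 0. Two up components give a valley,
contributing $\mu^2$. Two down components give a ridge, contributing $1/y$.
The mixed choices give a slope at height 0 with total weight $2\mu$. The
other $z$-type state contributes $\mu$ to $R$ and $1/y$ to $V$.

{\em Case 3: joining the faces of the other color splits $K$.} One part then
lies in a hole of the other. Listing the outer part first, (up, down) gives
a ridge, contributing $\mu$, and (down, up) gives a valley, contributing
$\mu/y$. The choices (up, up) and (down, down) give slopes at heights $1$
and $-1$, with weights $\mu^2$ and 1. The other $z$-type state contributes
$1/y$ to $R$ and $\mu$ to $V$.

The totals are listed in Table~\ref{rows}.

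\begin{table}[h]
\caption{Unnormalized contributions of a vertex to $R$, $V$ and $E$ in the
three cases of Sec.~\ref{vertex}. The last column is the image of $V$ under
the operator of Eq.~(\ref{L}).}
\label{rows}
\begin{tabular}{|c||c|c|c||c|}
\hline
case & $R$ & $V$ & $E$ & $LV$\\
\hline
1 & $sp$ & $\mu+1/y$ & $(s+1)p$ & $w+2(\mu-1)$\\
2 & $sp$ & $\mu^2+1/y$ & $(s+n)p$ & $w+2(\mu-1)n$\\
3 & $sp$ & $\mu+\mu/y$ & $(s+w/2)p$ & $\mu w$\\
\hline
\end{tabular}
\end{table}

Averaging over the height of the outer cluster multiplies each row by an
average of powers of $\lambda$. In $\nu_+$, the triple $(R,V,E)$ is
therefore a combination of the three rows with symmetric coefficients. In
$\nu_0$, the same holds for the contribution of finite $K$, with an extra
factor $1+1/y$ as in Sec.~\ref{orderpar}. Here we use the rotation about $v$
over $\pi/2$, which exchanges the colors.

In $\nu_0$ the component $K$ can also be infinite, with level $-\frac12$. If
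$I_v^+=I_v^-=0$, the contribution to $(R,V,E)$ is $(s,1,s+1)/y$. If
$I_v^+=1$, it consists of $s/y$ for $R$, $1/y$ for $V$, and a slope at height
0 with weight $\mu$. If $I_v^-=1$, it consists of $s/y$ for $R$, $\mu/y$ for
$V$, and a slope at height $-1$ with weight 1. The last two situations have
the same probability and the same total weight, and they add up to
$(2s,\,n,\,2s+n+w/2)/y$. These contributions are row 1 and the sum of rows 2
and 3, each multiplied by $1/(yp)=(1+1/y)/w$. Thus $(R_0,V_0,E_0)/(1+1/y)$
is also a combination of the three rows with symmetric coefficients.

The rows satisfy a common linear relation. Define
\begin{equation}
a(y)=\frac{(1-y)(q+y)}{(1+y)(q-y^2)}\,,\qquad
\beta(y)=\frac{2(\mu-1)}{w(y)}=\frac{2(1-q)y}{(1+y)(q+y)}\,,
\end{equation}
and
\begin{equation}
(L\phi)(y)=(1+y)\,a(y)\,\phi(y)+(1+q/y)\,a(q/y)\,\phi(q/y)\,.
\label{L}
\end{equation}
Direct substitution gives $L1=2$ and $L(1/y)=w-2$, and hence the last column
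of the table. In each row, $R/p$ and $E/p$ are symmetric and
\begin{equation}
LV=\frac{2(\mu-1)(E-R)+wR/s}{p}\,.
\label{rel}
\end{equation}
These properties are preserved in combinations with symmetric coefficients.
For row 1, Eq.~(\ref{rel}) is the identity
\begin{equation}
a(y)+a(q/y)=1+\beta(y)\,.
\label{asum}
\end{equation}

\subsection{Difference equations}
The ratios $t_+=R/E$ and $t_0=R_0/E_0$ are thus symmetric meromorphic
functions. By Eq.~(\ref{dualRV}) we have $V/E=t_0(1/y)=t_0(qy)$, and
similarly $V_0/E_0=t_+(qy)$. Dividing Eq.~(\ref{rel}) by $wE/p$, in each of
the two phases, gives
\begin{equation}
Dt_0=\beta(1-t_+)+q^{1/2}t_+\,,\qquad Dt_+=\beta(1-t_0)+q^{1/2}t_0\,,
\end{equation}
where $(D\phi)(y)=a(y)\phi(qy)+a(q/y)\phi(y/q)$. The difference
$\delta=t_0-t_+$ and the sum $g=t_0+t_+$ obey
\begin{eqnarray}
D\delta&=&(\beta-q^{1/2})\,\delta\,,
\label{odd}\\
Dg&=&\beta(2-g)+q^{1/2}g\,.
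\label{even}
\end{eqnarray}

According to Eq.~(\ref{E}), $t_+$ has no pole in the annulus
$q^{1/2}\le|y|\le1/q$. The only possible pole of $t_0$ there is a simple one
at $y=-1/q$. Its residue follows from Eq.~(\ref{even}). With
Eq.~(\ref{asum}) and $g(qy)=g(1/y)$, that equation reads
\begin{equation}
a(q/y)\,[g(y/q)-g(1/y)]+\beta\,[g(y)+g(1/y)-2]+g(1/y)-q^{1/2}g(y)=0\,.
\end{equation}
Put $y=-1+\epsilon$. Then
\begin{equation}
a(q/y)=-\frac{1+q}{(1-q)^2}\,\epsilon+O(\epsilon^2)\,,\qquad
\beta=\frac{2}{\epsilon}+O(1)\,,
\end{equation}
while $g(y)+g(1/y)=2g(-1)+O(\epsilon^2)$. The first term of the equation
stays bounded as $\epsilon\to0$, which forces $g(-1)=1$. The second term
then tends to zero. Since $g$ and $\delta$ have the same pole at $-1/q$, we
find
\begin{equation}
\lim_{y\to-1}\,(1+y)\,\delta(y/q)=\frac{(1-q^{1/2})(1-q)^2}{1+q}\,.
\label{res}
\end{equation}

In Appendix~\ref{solution} we show that Eqs.~(\ref{odd}) and (\ref{res})
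determine $\delta$, and that
\begin{equation}
\delta(1)=\vartheta(q^{1/2})\,\vartheta(q)^2\,.
\label{delta1}
\end{equation}
Since $\delta(1)=R_0(1)-R(1)$, Eq.~(\ref{drho}) yields part {\em (iii)}.

\subsection{Singularity of the free energy}
A change of the boundary condition of a box changes $N_n$ by at most a
constant times its perimeter. The free energy per vertex,
$f(c)=\lim|\Lambda|^{-1}\ln Z$, is therefore independent of the boundary
condition. For any two cubic weights $c$ and $c'$, Jensen's inequality gives
$\ln Z(c')-\ln Z(c)\ge\langle N_c\rangle\ln(c'/c)$, with the average taken
at weight $c$. We average the boundary condition over a
translation-invariant Gibbs state at weight $c$, with density $\rho$ of
cubic vertices, and obtain
\begin{equation}
f(c')-f(c)\ge\rho\,\ln(c'/c)\,.
\end{equation}
Thus $\rho$ is the slope of a tangent to the convex function $f$ of $\ln c$.
On branch 2 both $\rho_+$ and $\rho_0$ are such slopes, and slopes increase
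with $c$. This proves part {\em (iv)}.

\section{Discussion}
\label{discus}
We have shown that branch 2 is a line of first-order transitions for all
real $n>2$. The proof uses neither the Yang--Baxter equation nor the
Schultz free energy. The line follows from the condition that
Eq.~(\ref{loops}) be invariant under reversal of the heights.

{\bf Nature of the transition:}
The checkerboard phase and the cubic phase are not related by any symmetry
of Eq.~(\ref{Z}), but they are mirror images in the height model. This gives
a precise meaning to the description of the transition as Ising-like
\cite{WGB}: the reversal acts as a spin flip, and a departure of $c$ from
branch 2 as a field that breaks it. For integer $n$, the quantity $P$ is the
spontaneous magnetization of the coloring model at the transition.

{\bf Size of the discontinuities:}
Equation~(\ref{latent}) gives $\Delta\rho\approx0.144$ for $n=10$, $0.0156$
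for $n=5$, and $2.1\times10^{-5}$ for $n=3$. For $n\downarrow2$, Jacobi's
transformation
$\vartheta(e^{-t})\simeq2\sqrt{\pi/t}\,e^{-\pi^2/(4t)}$ leads to
\begin{equation}
\Delta\rho\simeq\frac{4\sqrt2\,\pi^{3/2}}{\sqrt{\ln(n-1)}}\,
\exp\left[-\frac{\pi^2}{\ln(n-1)}\right].
\end{equation}
The transition is thus extremely weak for small $n-2$, in line with the
difficulty of detecting it in Ref.~\onlinecite{WGB}.

{\bf Remaining questions:}
We have classified the pure phases, but have not proved that every
translation-invariant Gibbs state is a mixture of them. For this reason part
{\em (iv)} gives the jump of $\partial f/\partial\ln c$ as a lower bound,
whereas the difference between the pure phases is exact. We have also not
excluded further transitions at other values of $c$. For $1<n<2$ the weights
(\ref{loops}) are still positive and Eq.~(\ref{sym}) still holds, but the
cubic weight is negative and the arguments of Sec.~\ref{phases} do not apply.

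\appendix
\section{Solution of the difference equation}
\label{solution}
We use the notation $(b)_k=\prod_{j=0}^{k-1}(1-bq^j)$, also for $k=\infty$.
Equation~(\ref{odd}) is an eigenvalue equation for an operator of the
Askey--Wilson type, which suggests an expansion in the usual basis for such
operators \cite{GR}. All required steps are given below.

\subsection{An explicit solution}
Define the symmetric functions
\begin{equation}
\phi_k(y)=(y)_k\,(q/y)_k\,,\qquad H(y)=(-qy)_\infty\,(-q^2/y)_\infty\,,
\end{equation}
and look for a solution $U=F/H$. We have
\begin{equation}
\tilde a(y)\equiv a(y)\frac{H(y)}{H(qy)}
=\frac{y(1-y)(1+qy)}{(1+y)(q-y^2)}\,,\qquad
\tilde a(y)+\tilde a(q/y)=q+\beta(y)\,.
\end{equation}
Equation~(\ref{odd}) for $U$ therefore becomes $AF=-(q+q^{1/2})F$, where
\begin{equation}
(AF)(y)=\tilde a(y)\,[F(qy)-F(y)]+\tilde a(q/y)\,[F(y/q)-F(y)]\,.
\end{equation}
From the definition of $\phi_k$ one finds
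\begin{equation}
\tilde a(y)\,[\phi_k(qy)-\phi_k(y)]
=-(1-q^k)\,\phi_{k-1}(y)\,\frac{(1-y)(1+qy)(1-q^{k-1}y)}{q-y^2}\,.
\end{equation}
The last fraction and its image under $y\to q/y$ add up to
$q\phi_k/\phi_{k-1}+q^{-1}(1-q^k)(1+q^{k+1})$. Hence
\begin{equation}
A\phi_k=-q(1-q^k)\,\phi_k-q^{-1}(1-q^k)^2(1+q^{k+1})\,\phi_{k-1}\,.
\end{equation}
The series $F=\sum_k u_k\phi_k$ is thus a solution if
\begin{equation}
q\,(q^{1/2}+q^{k+1})\,u_k=(1-q^{k+1})^2(1+q^{k+2})\,u_{k+1}\,.
\end{equation}
With $u_0=1$ this gives
\begin{equation}
F(y)=\sum_{k=0}^{\infty}
\frac{(-q^{1/2})_k}{(q)_k^2\,(-q^2)_k}\;q^{3k/2}\,\phi_k(y)\,.
\end{equation}
The series converges locally uniformly for $y\neq0$, because the $\phi_k$
are locally bounded, uniformly in $k$.

We need two values of $F$. First, $F(1)=1$, since $\phi_k(1)=0$ for $k\ge1$.
Second, at $y=-1/q$ we can use the $q$-Gauss sum \cite{GR}
\begin{equation}
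\sum_{k=0}^\infty\frac{(b_1)_k(b_2)_k}{(q)_k(b_3)_k}
\left(\frac{b_3}{b_1b_2}\right)^{k}
=\frac{(b_3/b_1)_\infty(b_3/b_2)_\infty}{(b_3)_\infty(b_3/b_1b_2)_\infty}\,,
\qquad |b_3|<|b_1b_2|\,,
\end{equation}
with $b_1=-1/q$, $b_2=-q^{1/2}$ and $b_3=q$. Together with
$H(y/q)=(-y)_\infty(-q^3/y)_\infty$, this yields
\begin{equation}
U(1)=\frac{1}{(-q)_\infty(-q^2)_\infty}\,,\qquad
\lim_{y\to-1}(1+y)\,U(y/q)=
\frac{(-q^2)_\infty(-q^{1/2})_\infty}
{(q)_\infty^2\,(q^{3/2})_\infty(q^3)_\infty}\,.
\label{Uvals}
\end{equation}

\subsection{Uniqueness}
The only pole of $U$ in the annulus $q^{1/2}\le|y|\le1/q$ is at $-1/q$.
Choose the constant $C$ such that $d=\delta-CU$ has no pole there. Being
symmetric, $d$ is analytic for $q^2\le|y|\le1/q$. For $|y|>1$ the
coefficients of Eq.~(\ref{odd}) are finite and $a(q/y)\neq0$, so that the
equation expresses $d(y/q)$ in terms of $d(y)$ and $d(qy)$. By induction and
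symmetry, $d$ is analytic for all $y\ne0$.

Next consider the circles $|y|=q^{j+1/2}$ with integer $j$. The product
forms of $E$ and $H$ show that, on these circles,
$|E(y)|\ge\kappa E(|y|)$ and $|H(y)|\ge\kappa H(|y|)$, with
\begin{equation}
\kappa=\prod_{i=-\infty}^{\infty}
\left(\frac{1-q^{i+1/2}}{1+q^{i+1/2}}\right)^{2}>0\,.
\end{equation}
Since $|R(y)|$ and $|V(y)|$ do not exceed $E(|y|)$, the function $\delta$ is
uniformly bounded on these circles. For $|y|\ge1$ we also have
\begin{equation}
|\phi_k(y)|\le(-q)_\infty\,\frac{1+|y|}{1+q^k|y|}\,(-q|y|)_\infty
\le(-q)_\infty\,q^{-k}H(|y|)\,.
\end{equation}
As $u_k=O(q^{3k/2})$, the function $U$ is uniformly bounded on them as well.

By the maximum principle and symmetry, $d$ is bounded, and hence constant.
By Eq.~(\ref{asum}), a constant solution of Eq.~(\ref{odd}) satisfies
$(1+q^{1/2})d=0$. Thus $\delta=CU$.

Finally, Eqs.~(\ref{res}) and (\ref{Uvals}) fix $C$. Using
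$(1-q^{1/2})(q^{3/2})_\infty=(q^{1/2})_\infty$ and
$(1-q)^2(q^3)_\infty=(q)_\infty/(1+q)$, we arrive at
\begin{equation}
\delta(1)=\frac{(q^{1/2})_\infty}{(-q^{1/2})_\infty}
\left[\frac{(q)_\infty}{(-q)_\infty}\right]^3
=\vartheta(q^{1/2})\,\vartheta(q)^2\,,
\end{equation}
which is Eq.~(\ref{delta1}).

\begin{thebibliography}{99}
\bibitem{BKW} R.~J. Baxter, S.~B. Kelland, and F.~Y. Wu, J. Phys. A {\bf 9},
397 (1976).
\bibitem{Bax} R.~J. Baxter, J. Phys. C {\bf 6}, L445 (1973).
\bibitem{DGHMT} H. Duminil-Copin, M. Gagnebin, M. Harel, I. Manolescu, and
V. Tassion, Ann. Sci. \'Ec. Norm. Sup\'er. {\bf 54}, 1363 (2021).
\bibitem{BWG} H.~W.~J. Bl\"ote, Y. Wang, and W. Guo, J. Phys. A {\bf 45},
494016 (2012).
\bibitem{S} C.~L. Schultz, Phys. Rev. Lett. {\bf 46}, 629 (1981).
\bibitem{PS} J.~H.~H. Perk and C.~L. Schultz, Phys. Lett. A {\bf 84}, 407
(1981).
\bibitem{PW} J.~H.~H. Perk and F.~Y. Wu, J. Stat. Phys. {\bf 42}, 727 (1986).
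\bibitem{WGB} Y. Wang, W. Guo, and H.~W.~J. Bl\"ote, {\em Completely packed
O($n$) loop models and their relation with exactly solved coloring models},
arXiv:1411.0378.
\bibitem{DF} P. Di Francesco, {\em New integrable lattice models from
Fuss--Catalan algebras}, arXiv:hep-th/9807074.
\bibitem{Kl} A. Kl\"umper, J. Phys. A {\bf 23}, 809 (1990).
\bibitem{Lis} M. Lis, {\em Spins, percolation and height functions},
arXiv:1909.07351.
\bibitem{RS} G. Ray and Y. Spinka, {\em A short proof of the discontinuity
of phase transition in the planar random-cluster model with $q>4$},
arXiv:1904.10557.
\bibitem{GP} A. Glazman and R. Peled, {\em On the transition between the
disordered and antiferroelectric phases of the 6-vertex model}, Electron. J.
Probab. {\bf 28} (2023).
\bibitem{DA} L. D'Alimonte, {\em Baxter's formulas for planar critical
FK-percolation with $q>4$ and the isotropic antiferroelectric 6-vertex
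model}, arXiv:2612.13690.
\bibitem{Geo} H.-O. Georgii, {\em Gibbs Measures and Phase Transitions}
(de Gruyter, Berlin, 1988), Chaps. 1, 7 and 14.
\bibitem{GHM} H.-O. Georgii, O. H\"aggstr\"om, and C. Maes, in {\em Phase
Transitions and Critical Phenomena}, Vol. 18 (Academic, London, 2001),
Sec. 4.
\bibitem{BK} R.~M. Burton and M. Keane, Commun. Math. Phys. {\bf 121}, 501
(1989).
\bibitem{Shef} S. Sheffield, {\em Random surfaces}, Ast\'erisque {\bf 304}
(2005).
\bibitem{DRT} H. Duminil-Copin, A. Raoufi, and V. Tassion, Ann. of Math.
{\bf 189}, 75 (2019); arXiv:1705.03104.
\bibitem{GR} G. Gasper and M. Rahman, {\em Basic Hypergeometric Series},
2nd ed. (Cambridge University Press, 2004).
\end{thebibliography}

\end{document}
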